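\documentclass[aps,pre,amsmath,amssymb,twocolumn]{revtex4}
\newtheorem{result}{Result}
\begin{document}

\title{Certified swarms: Confirming equilibrium with an ensemble of cloned simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A swarm of $M$ short simulations estimates an equilibrium average with statistical error of order $M^{-1/2}$, provided that it has equilibrated. Existing swarm methods check this proviso heuristically. Here we give a rigorous check, in which the runs are arranged in families of clones of many different sizes. We assume only that the swarm gives each region of configuration space at least $1/K$ of its equilibrium weight. The result is a confidence interval that is valid at every $M$ and every time, without detailed balance or any knowledge of the relaxation time $\tau$. For fixed $K$ its width falls to order $M^{-1/2}$ within a time of order $\tau\ln M$. We also show that the architecture is necessary. For runs of length $M^{o(1)}$ and $r$ distinct sizes of cloned families, the best possible width is $M^{-1/2+1/(2^{r+3}-6)+o(1)}$. Thus independent runs cannot certify any inverse power of $M$, and equal families, as used in the nested $\widehat R$ diagnostic, are limited to $M^{-2/5}$. Of order $\ln\ln M$ sizes are necessary and sufficient to reach $M^{-1/2}$.
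\end{abstract}
\maketitle

\begin{table}
\begin{tabular}{|c|c|c|}
\hline
cloned sizes $r$ & design & width\\ \hline\hline
0 & independent swarm \cite{malek} & $M^{0}$\\
1 & nested $\widehat R$ \cite{nested} & $M^{-2/5}$\\
2 & Appendix \ref{appD} & $M^{-6/13}$\\
3 & Appendix \ref{appD} & $M^{-14/29}$\\ \hline
$\sim\ln\ln M$ & thinned ladder & $M^{-1/2}$\\ \hline
\end{tabular}
\caption{Smallest width of a valid confidence interval, over all ways of analyzing the records of the observable. Runs have length $M^{o(1)}$, and factors $M^{o(1)}$ are omitted.}
\label{table}
\end{table}

\section{Introduction}

An equilibrium simulation has to reach equilibrium, and the simulator has to know that it has done so. Malek {\it et al.}~\cite{malek} proposed to accomplish both with a ``swarm'' of $M$ independent runs. They track the ensemble autocorrelation time, stop when the elapsed time exceeds ten times the largest value seen, and average the final microstates. In their tests on water with $M=10^3$, the rule stopped after 12 to 14 relaxation times. The support for the rule is empirical, and its authors caution that slow or metastable degrees of freedom may escape it.

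No diagnostic can confirm equilibrium without some assumption~\cite{asmussen,smola}. Rigorous error bars have therefore relied on further input, such as a bound on the mixing time~\cite{gyori}, exact equilibrium samples~\cite{aldous}, or pairs of runs coupled so that they meet exactly~\cite{jacob}. Everyday practice relies instead on starting points that are spread widely compared with equilibrium~\cite{gelman}. For many short runs, the leading diagnostic of this kind is nested $\widehat R$~\cite{nested}. It groups the runs into equal families that share a starting point, as in the isoconfigurational ensemble~\cite{iso}, and uses the variance between families as a proxy for the bias. Margossian and Gelman~\cite{margossian} point to the gap between the cost of computing an average and the cost of verifying it as an outstanding problem.

Here we show that, under a quantitative form of the assumption of widely spread starting points, this gap can be reduced to a factor that does not grow with $M$. The difficulty is that a bias can come from a small difference shared by many runs, or from a large difference confined to a few. The first is revealed by a few large families, and the second by many small ones. We use all scales at once.

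Dividing effort among scales in this way is Levin's work investment strategy~\cite{levin}. Our interval bounds an expected shortfall, for which two-level simulation intervals are known~\cite{lan}. Related allocation problems arise in detecting mixtures of coins~\cite{jamieson} and in estimating a distribution of means~\cite{replication}. The latter work also reports a doubly logarithmic threshold, due to Dewasurendra, for the number of adaptive batches in a testing problem. To our knowledge, the equilibrium certificate and the exponents in Table~\ref{table} are new.

In the following, we define the certificate, examine two solvable test cases on which other designs fail, and then determine the cost of certification. All results are analytical, and the proofs are given in the Appendices.

\section{Definitions}
\label{defs}

Consider a Markov process with invariant distribution $\pi$. Let $x$ be an observable, rescaled to lie in $[0,1]$, with equilibrium average $\bar x$.

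To prepare a {\it family} of size $m$, we carry an independently initialized run to a branching time $t_0$. From its microstate $z$, the {\it root}, we continue $m$ independent clones. In molecular dynamics the clones may be separated by redrawing the velocities, which preserves $\pi$. A family of size one is an ordinary run. We write $\mu$ for the distribution of the roots, and the family sizes sum to at most $M$.

After a further time $u$, each clone reports a number $F$. This is either its final value of $x$ or its average of $x$ over a fixed window after $t_0$. We define
\begin{align}
g(z)&={\rm E}[F|z],\qquad \sigma_F^2=\sup_z{\rm Var}[F|z],\nonumber\\
\eta^2&=\int (g-\bar x)^2\,d\mu .
\end{align}
The quantity $\eta$ measures how well the clones remember their roots. Since $\pi$ is invariant, $\int g\,d\pi=\bar x$.

We say that the swarm {\it covers} a distribution $\nu$ with constants $K\ge1$ and $\delta\ge0$ if
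\begin{equation}
\nu(S)\le K\mu(S)+\delta\quad\text{for every set } S.
\label{cover}
\end{equation}
Our one physical assumption is that $\pi$ is covered. For example, suppose that by time $t_0$ the runs have equilibrated within each metastable basin, up to an error $\delta/K$ in total variation. Then Eq.~\ref{cover} holds if each basin has at least $1/K$ of its proper population. The populations may otherwise be wrong, so a bias of order one is allowed. Once $\pi$ is covered, it remains covered at all later times.

\section{A certificate of equilibrium}

We use $\lfloor M/2\rfloor$ ordinary runs to form the mean $c$ of their reports. The other processors form a {\it ladder}. Level $j$ consists of $k_j$ families of size $m_j$, where
\begin{equation}
k_j=2^j,\qquad m_j=\left\lfloor\frac{M}{2^{j+1}j(j+1)}\right\rfloor .
\label{ladder}
\end{equation}
We include all levels $j=1,\dots,J$ for which $m_j\ge1$. They use at most $M/2$ processors. We take $M\ge8$ and an error probability $\alpha\le1/2$.

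Let $Y_{ji}$ be the mean report of family $i$ in level $j$, and set
\begin{align}
D_j&=\max_i|Y_{ji}-c|+\frac1{m_j},\\
p_j&=\frac{3}{k_j}\ln\frac{j(j+1)}{\alpha}.
\end{align}
Level $j$ attests that at most a fraction $p_j$ of all roots have $|g-c|>D_j$. Let $Q(p)$ be the smallest of $1$ and those $D_j$ for which $p_j\le p$. The certified radius is
\begin{equation}
R(K)=K\int_0^{1/K}Q(p)\,dp .
\end{equation}

\begin{result}
\label{valid}
For every process, initial distribution, $t_0$ and $u$, the following holds with probability at least $1-\alpha$. Simultaneously for all $K$ and $\delta$, every distribution $\nu$ satisfying Eq.~\ref{cover} has
\begin{equation}
\Big|\int g\,d\nu-c\,\Big|\le R(K)+\delta .
\end{equation}
In particular, if $\pi$ is covered, then $|\bar x-c|\le R(K)+\delta$.
\end{result}

The proof, in Appendix~\ref{appA}, applies to any choice of $k_j$ and $m_j$. The design does not involve $K$. A single swarm therefore yields the whole curve $R(K)$, which shows how the conclusion depends on the assumption.

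For small swarms a simpler bound is preferable. With $k$ families of equal size, Appendix~\ref{appA} shows that with probability at least $1-\alpha$,
\begin{equation}
\min_iY_i-\Delta\le\bar x\le\max_iY_i+\Delta,
\label{small}
\end{equation}
where $\Delta=\delta+(K/k)\ln(2/\alpha)$. For $100$ families of ten, with $K=2$, $\delta=0$ and $\alpha=0.05$, this gives $\Delta<0.074$.

\section{Test cases}
\label{tests}

We now take time to be discrete, with $n$ records of $x$ per run. In the {\it reference system}, $x\in\{0,1\}$ is a fair coin that is redrawn at every step. This system is always in equilibrium and has no memory. The two systems below imitate it, although their equilibrium averages differ from $1/2$.

In each of them, we let every run restart from $\pi$ with probability $10^{-3}/(Mn)$ per step. This makes $\pi$ the unique invariant distribution, and changes the distribution of the records by at most $10^{-3}$ in total variation. We ignore the restarts in the descriptions.

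\subsection{A hidden slow variable}

Each run carries a frozen label $0$, $+$ or $-$. At each step $x$ is redrawn as a coin with mean $1/2$, $1/2+a$ or $1/2-a$, respectively. The labels have initial weights $(1-2w,\,w,\,w)$ and equilibrium weights $(1-2w,\,3w/2,\,w/2)$. The dynamics obeys detailed balance, and $\pi/2\le\mu\le2\pi$.

The ensemble mean is $1/2$ at all times, while $\bar x=1/2+wa$. The autocorrelation function equals $8wa^2$ at every nonzero lag. For $w=1/2$ and $a=1/8$ this is $1/16$, well below the threshold $e^{-2}$ used in Ref.~\cite{malek} to measure the relaxation time. For large $M$ that rule therefore stops after a few steps, with a bias of $1/16$. At $M=10^3$, this bias is about four standard errors.

\subsection{A stored transient}

The labels are now $0$, $+$ and ``stored'', with initial weights $(1-3w,\,w,\,2w)$ and equilibrium weights $(1-2w,\,2w,\,0)$. A stored run plays back $n$ bits held in its initial microstate, and then takes label $0$. For $w\le1/4$ the swarm covers $\pi$ with $K=2$, and $\bar x=1/2+2wa$.

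Appendix~\ref{appC} chooses the distribution of stored bits so that they cancel the effect of the $+$ label. Independent runs are then nearly indistinguishable from the reference system, even for $a$ of order $(n\ln M)^{-1/2}$. Cloning exposes the deception, because clones of a stored state replay the same bits.

\section{Computational efficiency}

Result~\ref{valid} guarantees that the interval is correct. We now ask how narrow it is, and how soon. Below, $C$ denotes an absolute constant, whose value may change from line to line.

\begin{result}
\label{width}
Let $\Lambda=\ln(eK/\alpha)$. For every process, the ladder satisfies
\begin{equation}
{\rm E}\,R(K)\le C\sqrt K\,\Lambda^2\big(M^{-1/2}+\eta\big),
\label{w1}
\end{equation}
and also
\begin{align}
{\rm E}\,R(K)\le{}& C\sqrt K\,\Lambda^2\big(\sigma_FM^{-1/2}+\eta\big)\nonumber\\
&+CK\ln^5(M/\alpha)/M.
\label{w2}
\end{align}
For fixed $K$ and $\alpha$, a thinned ladder with $O(\ln\ln M)$ levels has ${\rm E}\,R(K)=O(M^{-1/2}+\eta)$.
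\end{result}

This leads to a stopping rule. Inspect the swarm at predetermined times $u_1<u_2<\cdots$, using error probability $\alpha_l=\alpha/[l(l+1)]$ at the $l$th inspection. Stop as soon as $R(K)\le\varepsilon$. Since $\sum_l\alpha_l=\alpha$, the probability of ever stopping with $|\bar x-c|>\varepsilon+\delta$ is at most $\alpha$.

Suppose now that memory decays as $\eta\le Be^{-u/\tau}$. This holds, for example, for snapshots of a reversible process with spectral gap $1/\tau$ and $\mu\le B^2\pi$. Consider any inspection with
\begin{equation}
u_l\ge\tau\ln(B\sqrt M).
\label{time}
\end{equation}
By Eq.~\ref{w1} and Markov's inequality, the rule has stopped by then with probability at least
\begin{equation}
1-\frac{C\sqrt K\,\ln^2(eK/\alpha_l)}{\varepsilon\sqrt M}.
\end{equation}
Neither $B$ nor $\tau$ is used by the rule. For a fixed system and geometrically spaced inspections, the logarithm here is only $O(\ln\ln\ln M)$.

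Eq.~\ref{time} is the time at which the bound $Be^{-u/\tau}$ on the bias itself falls to $M^{-1/2}$. Certification thus needs no additional waiting. Its computational cost is no greater than that of $M$ independent runs of the same length.

Next we ask whether another design could do better. A design fixes the family sizes and branching times in advance, and may analyze all records of $x$ in any way. We call its interval {\it $K$-honest} if it contains $\bar x$ with probability at least $0.9$ for every finite Markov chain with a unique $\pi$, whenever the initial distribution covers $\pi$ with constants $(K,0)$. The ladder with $\alpha=0.1$ is $K$-honest.

Let $\varepsilon_*$ be the median width on the reference system, that is, the largest number that the width equals or exceeds with probability at least $1/2$. Define
\begin{equation}
\gamma_r=\frac1{2^{r+3}-6}.
\end{equation}

\begin{result}
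\label{lower}
Let $M\ge2$. If a design has at most $r$ distinct family sizes greater than one, then every 2-honest interval has
\begin{equation}
\varepsilon_*\ge\frac{(M/\ln M)^{\gamma_r}}{68\sqrt{Mn}}.
\label{l1}
\end{equation}
For any design and $2\le K\le Mn$, every $K$-honest interval has
\begin{equation}
\varepsilon_*\ge\tfrac18\sqrt{K/(Mn)}.
\label{l2}
\end{equation}
\end{result}

On the reference system, a time average gives $\eta=0$ and $\sigma_F=O(n^{-1/2})$. Eqs.~\ref{w2} and \ref{l2} then agree up to a factor $C\Lambda^2$, provided that $M\ge Kn\ln^{10}M$. In this range the ladder is optimal in its dependence on $M$ and $n$, and nearly so in $K$.

For independent runs ($r=0$), Eq.~\ref{l1} reads $\varepsilon_*\ge1/(68\sqrt{n\ln M})$. Adding processors then barely improves what can be certified. Even if we assume detailed balance and $\pi/2\le\mu\le2\pi$, Appendix~\ref{appC} shows that independent runs have $\varepsilon_*\ge M^{-1/4}/(32\sqrt n)$.

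When $n$ is at most a power of $\ln M$, Eq.~\ref{l1} also shows that a width $O(M^{-1/2})$ requires $r\ge[1-o(1)]\log_2\ln M$. The thinned ladder therefore has the smallest possible number of levels, up to a constant factor.

Finally, each exponent in Eq.~\ref{l1} is attained.

\begin{result}
\label{fixed}
Fix $r\ge1$, $K$ and $\alpha$. For all large $M$ there is a design with at most $r$ family sizes greater than one, and an interval that contains $\bar x$ with probability at least $1-\alpha$ whenever $\pi$ is covered with constants $(K,0)$. If $\eta\le M^{-1/2}$, its width is at most
\begin{equation}
C_rK(\ln M)^{3/2}M^{-1/2+\gamma_r}
\end{equation}
with probability tending to one. The constant $C_r$ depends only on $r$.
\end{result}

\section{Discussion}

The certificate replaces an empirical judgement of equilibration with a statement of known error probability, at the same order of precision and wall-clock time. It applies to nonreversible dynamics, and it only requires the ability to restart a simulation from a saved microstate.

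It also suits metastable phases such as supercooled water, where the true equilibrium is a crystal that the swarm should not visit. In Result~\ref{valid} we may take $\nu$ to be the restricted ensemble of the liquid. The interval then contains the average that runs launched from that ensemble would report.

There are three limitations. First, coverage is assumed and is not tested. Eq.~\ref{l2} shows that it cannot be dropped: a phase that the swarm has missed cannot be excluded. In a large system, a moderate $K$ is plausible only after the fast degrees of freedom have relaxed, and $t_0$ must allow for this.

Second, the certificate concerns one bounded observable at a time. The lower bounds concern analyses of its records, and do not restrict methods that use the Hamiltonian or specially constructed couplings.

Third, our results establish scaling with $M$, and the constants have not been optimized. At $M=10^3$ and $\alpha=0.05$ the ladder of Eq.~\ref{ladder} gives only the trivial interval. Eq.~\ref{small} is informative at that size, but is much wider than the nominal error bar. Finding designs with good constants is a natural next step.

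To summarize, independent runs are sufficient for computing an equilibrium average to precision $M^{-1/2}$, but not for confirming it. Clones arranged in a slowly growing number of family sizes can do both.

\appendix

\section{Validity of the certificate}
\label{appA}

We first need an inequality of the type studied by Feige~\cite{feige}. If $Y$ is the mean of $m$ independent copies of a variable $F\in[0,1]$ with mean $g$, then
\begin{equation}
{\rm P}(Y\ge g-1/m)\ge1/3.
\label{third}
\end{equation}
Let $v$ be the variance of $m(Y-g)$. If $v\le1$, Cantelli's inequality bounds the probability below by $1/(1+v)\ge1/2$.

If $v>1$, we use the Berry--Esseen theorem, whose constant for identically distributed variables is less than $1/2$~\cite{shevtsova}. The distribution function of $m(Y-g)/\sqrt v$ thus differs from the normal one, $\Phi$, by at most $m\,{\rm E}|F-g|^3/(2v^{3/2})\le1/(2\sqrt v)$. The probability in Eq.~\ref{third} is therefore at least $\Phi(y)-y/2$, with $y=v^{-1/2}<1$. This function decreases, and $\Phi(1)-1/2>1/3$. The same argument gives ${\rm P}(Y\le g+1/m)\ge1/3$.

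Now condition on $c$, which is independent of the ladder. Set $G(z)=|g(z)-c|\le1$ and
\begin{equation}
q(p)=\min\{y\ge0:\mu(G>y)\le p\}.
\end{equation}
Then $\mu(G\ge q(p))\ge p$ for $p\le1$. Consider a level with $p_j\le1$. By Eq.~\ref{third} and its mirror image, each of its families independently satisfies $|Y_{ji}-c|+1/m_j\ge q(p_j)$ with probability at least $p_j/3$. Hence
\begin{equation}
{\rm P}\big(D_j<q(p_j)\big)\le e^{-k_jp_j/3}=\frac{\alpha}{j(j+1)}.
\end{equation}
Summing over $j$, and using the monotonicity of $q$, we find that $q\le Q$ on $(0,1]$ with probability at least $1-\alpha$. On this event, every covered $\nu$ has
\begin{align}
\int G\,d\nu&=\int_0^1\nu(G>y)\,dy\nonumber\\
&\le\delta+\int_0^1\min\{1,K\mu(G>y)\}\,dy\nonumber\\
&=\delta+K\int_0^{1/K}q(p)\,dp\le\delta+R(K).
\end{align}
The last equality holds because $q(p)>y$ exactly when $p<\mu(G>y)$. This proves Result~\ref{valid}.

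To obtain Eq.~\ref{small}, let $Y$ be the mean of a generic family and $\lambda=\ln(2/\alpha)$. The same quantile argument shows that ${\rm P}(Y>y)\le\lambda/k$ at $y=\max_iY_i$, except with probability $e^{-\lambda}$. By Jensen's inequality, $(g(z)-y)_+\le{\rm P}(Y>y|z)$ for every $y\ge0$. Therefore
\begin{equation}
\bar x\le y+\delta+K\int(g-y)_+\,d\mu\le y+\Delta.
\end{equation}
The lower limit follows by symmetry.

\section{Width of the certificate}
\label{appB}

Given its root, $Y_{ji}-g$ is a mean of $m_j$ independent centered variables, each bounded by one and with variance at most $\sigma_F^2$. Bernstein's bound on the moment generating function and the associated maximal inequality~\cite{blm} give
\begin{equation}
{\rm E}\max_i|Y_{ji}-g(z_{ji})|\le\sigma_F\sqrt{\frac{2\ln2k_j}{m_j}}+\frac{\ln2k_j}{3m_j}.
\end{equation}
Bounding a maximum by a root sum of squares gives ${\rm E}\max_i|g(z_{ji})-\bar x|\le\sqrt{k_j}\,\eta$. Also, ${\rm E}|c-\bar x|\le\eta+C\sigma_FM^{-1/2}$ and $1/m_j\le8j^22^j/M$. Hence
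\begin{equation}
{\rm E}D_j\le C\Big[\sigma_F\sqrt{\frac{j^32^j}{M}}+2^{j/2}\eta+\frac{j^32^j}{M}\Big].
\label{ED}
\end{equation}

Extend the formula for $p_j$ to all $j\ge1$. This sequence decreases when $\alpha\le1/2$. For $0<p\le1$, let $j(p)$ be the smallest $j$ with $p_j\le p$, and let $\ell=\ln[e/(\alpha p)]$. Minimality gives $2^j\le(6/p)\ln[j(j+1)/\alpha]$ at $j=j(p)$. It follows that
\begin{equation}
j(p)\le C\ell,\qquad 2^{j(p)}\le C\ell/p.
\end{equation}

If $j(p)\le J$, then $Q(p)\le\min\{1,D_{j(p)}\}$, and so
\begin{equation}
{\rm E}Q(p)\le C\Big[\frac{\sigma_F\ell^2}{\sqrt{Mp}}+\eta\sqrt{\frac{\ell}{p}}+\min\Big\{1,\frac{\ell^4}{Mp}\Big\}\Big].
\label{EQ}
\end{equation}
If $j(p)>J$, then $m_{j(p)}=0$, which implies $Mp\le C\ell^3$. In that case Eq.~\ref{EQ} follows from $Q\le1$.

We now integrate, using
\begin{equation}
K\int_0^{1/K}\ell^2p^{-1/2}\,dp\le C\sqrt K\Lambda^2.
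\end{equation}
The bound $\min\{1,y\}\le\sqrt y$ for the last term of Eq.~\ref{EQ} gives Eq.~\ref{w1}. Splitting the integral of that term at $p=1/M$ instead gives Eq.~\ref{w2}.

The thinned ladder keeps level $J$ and the levels $\lceil(3/2)^i\rceil\le J$, for $i\ge0$. Since $J\le\log_2M$, there are $O(\ln\ln M)$ of them. If $j(p)\le J$, some retained level $j'$ satisfies $j(p)\le j'\le\frac32j(p)+1$. Eq.~\ref{ED} at $j'$, together with $Q\le1$, gives
\begin{equation}
{\rm E}Q(p)\le C\ell^{9/4}p^{-3/4}\big(M^{-1/2}+\eta\big).
\end{equation}
This also holds when $j(p)>J$, since then $Mp\le C\ell^3$. The right side is integrable, which completes the proof of Result~\ref{width}.

\section{Lower bounds}
\label{appC}

Suppose that a covered system has $\bar x=1/2+\varepsilon$, and that its records are within total variation distance $1/4$ of those of the reference system. On the reference system, an honest interval then contains both $1/2$ and $1/2+\varepsilon$ with probability at least $1-0.1-0.1-0.25>1/2$. Hence $\varepsilon_*\ge\varepsilon$. In each application below, the bound on the distance leaves room for the $10^{-3}$ due to restarts.

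{\it A gap between family sizes.} Suppose that every family has size at most $M/k$ or at least $M/k'$, where $1\le k'\le k\le M$. Call these families small and large. We use the hidden slow variable of Section~\ref{tests}, with
\begin{equation}
w=\frac1{16k'},\quad \zeta=\min\Big\{1,\frac{k'}{\sqrt k}\Big\},\quad a^2=\frac{\zeta k}{4Mn}.
\end{equation}
There are at most $k'$ large families. The probability that any of them has a nonzero label is at most $2wk'=1/8$.

A small family of size $m$ produces $N\le mn$ distinct records, which are independent given its label. Code them as $\xi_t=\pm1$. Relative to the reference system, their likelihood ratio is $1+w(L_++L_--2)$, where $L_\pm=\prod_t(1\pm2a\xi_t)$. The $\chi^2$ divergence is therefore
\begin{align}
\chi^2&=w^2\big[2(1+4a^2)^N+2(1-4a^2)^N-4\big]\nonumber\\
&\le4w^2\big[\cosh(4Na^2)-1\big]\le4w^2\zeta^2\frac{mk}{M}.
\end{align}
In the last step we used $4Na^2\le\zeta mk/M\le1$ and $\cosh y-1\le y^2$ on $[0,1]$.

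Summed over the small families, these divergences are at most $4w^2\zeta^2k\le1/64$. Since $1+\chi^2$ is multiplicative over independent families, they contribute at most $\frac12(e^{1/64}-1)^{1/2}<0.07$ to the distance. The total is less than $1/4$, and so
\begin{equation}
\varepsilon_*\ge wa=\frac{\min\{y,\sqrt y\}}{32\sqrt{Mn}},\qquad y=\frac{\sqrt k}{k'}.
\label{gap}
\end{equation}
For independent runs we may take $k=M$ and $k'=1$. This gives the bound $M^{-1/4}/(32\sqrt n)$ quoted in the text.

{\it Few cloned families.} Suppose that at most $k\ge1$ families have size greater than one. We use the stored transient, with $w=1/(24k)$ and $a^2=1/(32n\ln M)$. The probability that any cloned family has a label other than $0$ is at most $3wk=1/8$.

Let $P_0$ and $P_a$ be the distributions of $n$ coins with means $1/2$ and $1/2+a$. Draw the stored bits from the distribution $P_s$ proportional to $(3P_0-P_a)_+$. With $b=\sum(P_a-3P_0)_+$, we have
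\begin{equation}
P_a+2P_s-3P_0=(P_a-3P_0)_+-bP_s.
\end{equation}
The record of an ordinary run is thus within distance $wb$ of $P_0$. Since $\ln(P_a/P_0)\le2a\sum_t\xi_t$, Hoeffding's inequality gives
\begin{align}
b&\le P_a\Big(2a\sum_t\xi_t>1\Big)\nonumber\\
&\le\exp\Big[-\frac{(1-4a^2n)^2}{8a^2n}\Big]\le\frac1M.
\end{align}
All ordinary runs together contribute at most $w\le1/24$ to the distance. Hence
\begin{equation}
\varepsilon_*\ge2wa\ge\frac1{68k\sqrt{n\ln M}}.
\label{few}
\end{equation}

{\it Combining the bounds.} Since $\gamma_r$ decreases with $r$, we may assume that there are exactly $r$ cloned sizes $m_1<\dots<m_r$. Set $k_j=M/m_j$, $k_{r+1}=1$ and $A=32\varepsilon_*\sqrt{Mn}$.

Eq.~\ref{gap} with $k=k'=1$ gives $A\ge1$. With $k=k_j$ and $k'=k_{j+1}$, it then gives $\sqrt{k_j}/k_{j+1}\le A^2$. Equivalently, $A^4k_j\le(A^4k_{j+1})^2$. Iterating from $k_{r+1}=1$, we find
\begin{equation}
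k_1\le A^{2^{r+2}-4}.
\end{equation}
There are at most $k_1$ cloned families, so Eq.~\ref{few} yields
\begin{equation}
A^{2^{r+2}-3}\ge\frac{32}{68}\sqrt{\frac M{\ln M}}.
\end{equation}
Taking the root gives $A\ge(32/68)(M/\ln M)^{\gamma_r}$, which is Eq.~\ref{l1}.

{\it Dependence on $K$.} Let the initial label be $+$ with probability $1/K$, and $0$ otherwise. Let $\pi$ be concentrated on label $+$, so that $\bar x=1/2+a$. We choose $a=\frac18\sqrt{K/(Mn)}$.

The relative entropy of a fair coin with respect to a biased one is $-\frac12\ln(1-4a^2)\le4a^2$. By convexity, the relative entropy for all the records is at most $4a^2Mn/K=1/16$. Pinsker's inequality bounds the distance by $32^{-1/2}<0.18$. This proves Eq.~\ref{l2}.

\section{A fixed number of family sizes}
\label{appD}

Let $A=M^{\gamma_r}$ and $\lambda=\ln M$. Form $c$ from $\lfloor M/(r+1)\rfloor$ ordinary runs. For $j=1,\dots,r$, take
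\begin{equation}
k_j=\big\lceil A^{2^{r+3-j}-4}\big\rceil,\quad m_j=2\Big\lfloor\frac{M}{2(r+1)k_j}\Big\rfloor,
\end{equation}
and set $k_{r+1}=1$ and $\theta_j=\sqrt{2\lambda/m_j}$. For large $M$,
\begin{equation}
k_1\ge\frac{\sqrt M}{A},\quad \frac{\sqrt{k_j}}{k_{j+1}}\le2A^2,\quad \theta_j^2\le\frac{C_r\lambda k_j}{M}.
\label{sizes}
\end{equation}

Split each family into halves, with means $Y$ and $Y'$. By Hoeffding's inequality, each is within $\theta_j$ of $g$ except with probability $2M^{-2}$. The swarm {\it passes} if, at every level:
\begin{enumerate}
\item[(i)] all half-means are within $2\theta_j$ of $c$; and
\item[(ii)] the average of $(Y-c)(Y'-c)$ over the families is at most $2\lambda\theta_j^2/\sqrt{k_j}$.
\end{enumerate}

Condition on $c$, let $G=|g-c|$, and drop the index $j$. Clip $Y-c$ and $Y'-c$ to $[-4\theta,4\theta]$, which changes nothing when (i) holds. Let $\psi(z)$ be the conditional mean of the clipped value. Then
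\begin{equation}
\min\{G,3\theta\}-2M^{-2}\le|\psi|\le G+2M^{-2}.
\label{psi}
\end{equation}
For the lower bound, monotonicity lets us reduce $G$ to $\min\{G,3\theta\}$. Clipping then acts only when $|Y-g|>\theta$, and changes the value by at most one. The upper bound follows in the same way, because clipping is 1-Lipschitz.

The clipped product has mean $\int\psi^2d\mu$ and is bounded by $16\theta^2$. By Chebyshev's inequality, its average over the families is within $\lambda\theta^2/\sqrt k$ of that mean, except with probability $256/\lambda^2$. We also note that $\lambda\theta^2/\sqrt k\ge2\lambda^2/M$.

{\it Validity.} Consider the inequalities
\begin{equation}
\mu(G>3\theta)\le\frac\lambda k,\quad \int\min\{G,3\theta\}^2d\mu\le\frac{4\lambda\theta^2}{\sqrt k}.
\label{good}
\end{equation}
If the first fails, each family violates (i) with probability at least $\lambda/(2k)$. The swarm then passes with probability at most $M^{-1/2}$. If the second fails, Eq.~\ref{psi} gives $\int\psi^2d\mu>3\lambda\theta^2/\sqrt k$. The swarm then passes with probability at most $256/\lambda^2$. For large $M$, both probabilities are below $\alpha$.

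Suppose instead that Eq.~\ref{good} holds at every level. Divide the range of $G$ at the points $3\theta_j$. The part above $3\theta_1$ contributes at most $\lambda/k_1$ to $\int G\,d\mu$. The Cauchy--Schwarz inequality on each remaining part, followed by Eq.~\ref{sizes}, gives
\begin{align}
\int G\,d\mu&\le\frac\lambda{k_1}+\sum_{j=1}^r\Big(\frac{4\lambda\theta_j^2}{\sqrt{k_j}}\cdot\frac{\lambda}{k_{j+1}}\Big)^{1/2}\nonumber\\
&\le C_r\lambda^{3/2}A/\sqrt M.
\end{align}
By coverage, $|\bar x-c|\le K\int G\,d\mu$. We therefore report the interval $c\pm KC_r\lambda^{3/2}A/\sqrt M$ if the swarm passes, and $[0,1]$ otherwise. It contains $\bar x$ with probability at least $1-\alpha$.

{\it Width.} If $\eta\le M^{-1/2}$, then ${\rm E}\int G^2d\mu\le C_r/M$. Hence $\int G^2d\mu\le\sqrt\lambda/M$ with probability tending to one. On that event, the probability that some root of a given level has $G>\theta$ is at most
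\begin{equation}
\frac{k\sqrt\lambda}{M\theta^2}\le\frac1{2\sqrt\lambda}.
\end{equation}
The probability that some half-mean is further than $\theta$ from its $g$ is at most $4k/M^2$. Thus (i) holds with probability tending to one. Eq.~\ref{psi} gives $\int\psi^2d\mu\le\lambda\theta^2/\sqrt k$, so (ii) does as well. This proves Result~\ref{fixed}.

\end{document}
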